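\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pro}{\mathbb P}
\newcommand{\car}{\mathbf 1}
\newcommand{\IAL}{I_{\mathrm{AL}}}
\newcommand{\Nc}{\mathcal N}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\title[The tail of the localization onset length]{On the exact tail of the localization onset length for the Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klopp and Schenker showed that localized eigenfunctions whose exponential decay sets in only beyond distance $\ell$ have a density exponentially small in $\ell$, and they expected this order to be optimal. We prove that it is, in every dimension and throughout the localized regime, and we find the exponent. The density is $\exp(-\kappa\ell+o(\ell))$, where $\kappa$ is given by a formula in the decay rates of the fractional moments of the Green function. We prove that these rates exist and that they also determine the exact decay rate of every eigenfunction. The largest onset length in a cube of side $L$ is asymptotic to $(d/\kappa)\log L$.
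\end{abstract}

\maketitle

\section{Introduction}

In the localized phase of a disordered lattice system, each eigenfunction decays exponentially away from a center; see \cite{AW} for an account of the theory. The decay is not uniform over the eigenfunctions. An infinite sample contains atypical regions of all sizes, and an eigenfunction centered in one of them may stay large over a long distance. The SULE bounds of del Rio, Jitomirskaya, Last and Simon \cite{DJLS} absorb this effect in a prefactor which grows with the position of the center.

Klopp and Schenker \cite{KS} measured the effect one eigenfunction at a time. Given a rate $\nu>0$, the \emph{onset length} of an eigenfunction $\varphi$ with center $x_\varphi$ is, roughly, the least $\ell$ such that
\[
|\varphi(x)|\le\|\varphi\|_\infty\, e^{-\nu(|x-x_\varphi|-\ell)_+}\quad\text{for all }x\in\Z^d .
\]
For $\nu$ below the rate $\mu$ of an a priori SULE bound, they proved that the eigenfunctions with onset length at least $\ell$ have density at most $e^{-C\ell}$. Their lower bound comes from the Lifshitz tail, at energies within $c\ell^{-d-1}$ of the bottom of the spectrum. Up to logarithms in the exponent, it is at best $\exp(-c\ell^{d(d+1)/2})$, and it gives nothing on an interval away from the spectral edge. They expected the upper bound to be the correct one.

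We confirm this and determine the constant. Informally:
\begin{quote}
at each energy $E$ of the localized regime, the $s$-th moment of the Green function has an exact decay rate $\gamma(s,E)$, $0<s<1$. An eigenfunction of energy $E$ has decay rate $\lambda(E)=\partial_s\gamma(0+,E)$. For every $\nu<\lambda(E)$, the eigenfunctions near energy $E$ with onset length at least $\ell$ have density about $e^{-\kappa\ell}$, where
\[
\kappa=\sup\{\gamma(s,E)\ :\ 0<s<1,\ \gamma(s,E)>s\nu\}.
\]
\end{quote}
There are two regimes. If $\nu\le\gamma(1-,E)$, then $\kappa$ does not depend on $\nu$, and it is attained by eigenfunctions with a resonant second peak at distance about $\ell$. For larger $\nu$, it is attained by eigenfunctions which decay at a rate below $\nu$ over a longer distance.

Resonant pairs of localized states go back to Mott \cite{Mott}, and they appear in the numerical results of \cite{KS}. The closest precedent for our method is the work of Aizenman and Warzel \cite{AWtree} on trees. They construct the analogue of $\gamma(s,E)$ and combine large deviations of the Green function with a resonance at one site. On a tree the Green function factorizes along paths. On $\Z^d$ with $d\ge2$ it does not, and our main new tool is a gluing estimate which replaces the factorization. For strips, Goldsheid and Sodin \cite{GS} proved that each eigenfunction decays along a subsequence at exactly the smallest Lyapunov exponent; Theorem~\ref{th:decay} is a counterpart on $\Z^d$. Averaged and almost sure decay rates can differ even for $d=1$, as Macera \cite{Mac} showed in answer to a question from \cite{JKL}.

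\subsection{Outline of the paper}
The results are stated in \S\ref{sec:results}, and \S\ref{sec:prelim} collects estimates on the Green function. We construct $\gamma$ in \S\ref{sec:gamma}. The lower bound on the tail of the onset length is prepared in \S\ref{sec:lower}, and the theorems on onset lengths are proved in \S\ref{sec:main}. In \S\ref{sec:decay} we identify the decay rate of the eigenfunctions. An appendix derives decay of the Green function from the SULE bound.

\section{Formal statement of results}\label{sec:results}

\subsection{Assumptions}
Let $H=A+V$ on $\ell^2(\Z^d)$, $d\ge1$, where $(A\psi)(x)=\sum_{y\sim x}\psi(y)$ is the sum over nearest neighbors and $V$ is multiplication by $(V_x)$. We write $\Sigma$ for the almost sure spectrum and $H_\Omega$ for the restriction of $H$ to $\ell^2(\Omega)$. Distances are in the max-norm, $B_R(x)=\{y:|y-x|\le R\}$, $B_R=B_R(0)$, and $\Lambda_L=(-L/2,L/2]^d\cap\Z^d$. A \emph{center} of $\varphi$ is a point where $|\varphi|$ is maximal. We make two assumptions.
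\begin{enumerate}
\item[(A1)] The $V_x$ are i.i.d., with a density satisfying $\rho(v)\le C/(1+v^2)$.
\item[(A2)] There are an open set $\IAL\subset\Sigma$ and constants $A_{\mathrm{AL}},\mu>0$ with the following properties. For each $\Omega\subset\Z^d$, the spectrum of $H_\Omega$ in $\IAL$ is a.s.\ pure point. For finite $S\subset\Omega$ and $0<\varepsilon<1$, with probability at least $1-\varepsilon$, each normalized eigenfunction $\varphi$ of $H_\Omega$ with eigenvalue in $\IAL$ and each center $y\in S$ of $\varphi$ satisfy
\[
\|e^{\mu|\cdot-y|}\varphi\|\le A_{\mathrm{AL}}(\#S/\varepsilon)^{1/2}.
\]
\end{enumerate}
\begin{Rem}
(A1) covers every bounded density of compact support, as well as Gaussian and Cauchy laws. (A2) is the localization hypothesis (A3) of \cite{KS}. It follows from exponential decay of the eigenfunction correlator \cite[Appendix A]{KS}.
\end{Rem}

The eigenvalues of $H$ in $\IAL$ are a.s.\ simple \cite{Si}. Let $\varphi_E$ be a real normalized eigenfunction for $E$, and $x_E$ its lexicographically first center. As in \cite{KS}, the onset length is
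\begin{equation}\label{eq:onset}
\ell_\nu(\varphi_E)=\min\Big\{\ell\in\{0,1,2,\dots\}:\ \sum_x e^{2\nu(|x-x_E|-\ell)_+}|\varphi_E(x)|^2\le4\Big\},
\end{equation}
with $\min\emptyset=\infty$. Throughout, $I\subset\IAL$ is a compact interval of positive length. We count eigenvalues by
\begin{align*}
\Nc_L(\ell)&=\#\{E\in I:\ x_E\in\Lambda_L,\ \ell_\nu(\varphi_E)\ge\ell\},\\
N_\nu(I,\ell)&=\E\,\#\{E\in I:\ x_E=0,\ \ell_\nu(\varphi_E)\ge\ell\}.
\end{align*}
Translation invariance gives $N_\nu(I,0)=\E\sum_{E\in I}|\varphi_E(0)|^2\le1$. By the ergodic theorem, $L^{-d}\Nc_L(\ell)\to N_\nu(I,\ell)$ a.s.

\subsection{Main results}
Let $G(x,y;E)$ be the limit of $(H-E-i\eta)^{-1}(x,y)$ as $\eta\downarrow0$. It exists in probability for every $E\in\IAL$, by Lemma~\ref{le:apriori}. We first introduce the exponents.

\begin{Th}\label{th:gamma}
For $0<s<1$ and $E\in\IAL$ there is $\gamma(s,E)>0$ such that, uniformly for $E\in I$,
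\begin{equation}\label{eq:gamma}
\sum_{|x|\ge n}\E|G(0,x;E)|^s=\exp\big(-\gamma(s,E)\,n+O(\log^2n)\big).
\end{equation}
The function $\gamma$ is continuous in $E$, and concave and nondecreasing in $s$. The ratio $\gamma(s,E)/s$ is bounded on $(0,1)\times I$.
\end{Th}

Put $\gamma(1,E)=\lim_{s\uparrow1}\gamma(s,E)$ and $\lambda(E)=\lim_{s\downarrow0}\gamma(s,E)/s$. By concavity, $\gamma(s,E)/s$ decreases from $\lambda(E)$ to $\gamma(1,E)$, strictly wherever it is less than $\lambda(E)$. The number $\lambda(E)$ is the inverse localization length:

\begin{Th}\label{th:decay}
Almost surely, every eigenvalue $E\in\IAL$ satisfies
\[
\limsup_{|x|\to\infty}\frac{\log|\varphi_E(x)|}{|x|}=-\lambda(E).
\]
In particular, $\ell_\nu(\varphi_E)$ is finite for $\nu<\lambda(E)$ and infinite for $\nu>\lambda(E)$.
\end{Th}

For $\nu>0$ define
\begin{equation}\label{eq:kappa}
\kappa_\nu(E)=\min\Big(\gamma(1,E),\ \inf\{s\nu:\ 0<s<1,\ \gamma(s,E)<s\nu\}\Big).
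\end{equation}
The monotonicity of $\gamma(s,E)/s$ gives
\[
\kappa_\nu(E)=\begin{cases}
\gamma(1,E)&\text{if }\nu\le\gamma(1,E),\\
s_\nu\nu&\text{if }\gamma(1,E)<\nu<\lambda(E),\\
0&\text{if }\nu>\lambda(E),
\end{cases}
\]
where $s_\nu$ is the unique root in $(0,1)$ of $\gamma(s,E)=s\nu$. It also gives
\begin{equation}\label{eq:kappasup}
\kappa_\nu(E)=\sup\{\gamma(s,E):\ 0<s<1,\ \gamma(s,E)>s\nu\}\qquad\text{if }\nu<\lambda(E).
\end{equation}
The function $\gamma(1,\cdot)=\sup_s\gamma(s,\cdot)=\inf_s\gamma(s,\cdot)/s$ is continuous, and $\lambda$ is lower semicontinuous. By \eqref{eq:kappa}, $\kappa_\nu$ is upper semicontinuous, and by \eqref{eq:kappasup} it is continuous where $\lambda>\nu$. Let $\nu_c=\min_I\lambda$. Our main result is the following.

\begin{Th}\label{th:main}
For every $\nu>0$ with $\nu\ne\nu_c$,
\begin{equation}\label{eq:main}
\lim_{\ell\to\infty}\frac1\ell\log N_\nu(I,\ell)=-\kappa,\qquad\text{where }\kappa=\min_{E\in I}\kappa_\nu(E).
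\end{equation}
Here $0<\kappa<\infty$ if $\nu<\nu_c$, and $\kappa=0$ if $\nu>\nu_c$.
\end{Th}

On the range $\nu<\mu$ treated in \cite{KS}, the exponent does not depend on $\nu$:

\begin{Cor}\label{cor}
One has $\gamma(1,E)\ge2\mu$ on $\IAL$. Hence, for all $\nu<2\mu$, \eqref{eq:main} holds with $\kappa=\min_I\gamma(1,\cdot)\ge2\mu$.
\end{Cor}

We also obtain the best constant in the finite volume bound of \cite{KS}.

\begin{Th}\label{th:finite}
Let $0<\nu<\nu_c$, let $\kappa$ be as in \eqref{eq:main}, and let $p,C_*>0$. Consider the inequality
\begin{equation}\label{eq:finite}
\pro\big(\Nc_L(\ell)\le L^de^{-C_*\ell}\text{ for all }\ell\ge\ell_0\big)\ge1-L^{-p}.
\end{equation}
\begin{enumerate}
\item If $C_*<\kappa d/(d+p)$, then \eqref{eq:finite} holds for some $\ell_0$ and all large $L$.
\item If $C_*>\kappa d/(d+p)$, then for each $\ell_0$ it fails for all large $L$.
\item Almost surely,
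\[
\lim_{L\to\infty}\frac{\max\{\ell_\nu(\varphi_E):\ E\in I,\ x_E\in\Lambda_L\}}{\log L}=\frac d\kappa .
\]
\end{enumerate}
\end{Th}

\begin{Rem}
1) The May 2021 version of \cite{KS} states \eqref{eq:finite}, for $\nu<\mu$, with a constant independent of $p$. By (2), the constant has to depend on $p$. 2) At $\nu=\nu_c$ we prove only the lower bound $\liminf\ell^{-1}\log N_\nu(I,\ell)\ge-\inf_I\kappa_\nu$. 3) The upper bounds of \cite{KS} also cover subregions of $\Z^d$ and continuum models, which we do not treat.
\end{Rem}

\subsection{Outline of the proof}
We study the norm $T$ of the Green function between the two faces of a slab. Its fractional moments are submultiplicative in the length of the slab. For the reverse inequality we must exclude destructive interference when two slabs are joined. We insert between them a thin buffer of fresh randomness, which prevents each slab from disturbing the other. We then connect the two sides by a short path, using the fact that $|G(x,w)G(w,y)|$ is unlikely to be much larger than $|G(x,y)|$. This gives Theorem~\ref{th:gamma}.

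The upper bound in Theorem~\ref{th:main} is then a first moment estimate. For the lower bound we condition on a slab with large $T$ and choose sites $y,z$ on opposite sides of it. The value of $V_y$ makes $E$ an eigenvalue, and the value of $V_z$ sets the amplitude of the eigenfunction at $z$. An amplitude $r$ costs a factor $\min(1,T/r)$ in probability. Optimizing over $T$, $r$ and the length of the slab gives \eqref{eq:kappa}.

\section{Preliminary estimates}\label{sec:prelim}

Besides $\Z^d$ we use the cylinder
\[
\Gamma=\{-W,\dots,W\}\times(\Z/W\Z)^{d-1},\qquad W\text{ large},
\]
with its adjacency operator and an i.i.d.\ potential of density $\rho$. A ball of radius at most $W/3$ in $\Gamma$ is identified with a subset of $\Z^d$. For finite $\Omega$, let $G_\Omega=(H_\Omega-E)^{-1}$, which exists a.s.; its kernel is extended by zero outside $\Omega$. The symbols $\E_S,\pro_S$ denote integration over $(V_w)_{w\in S}$ with the other variables fixed. Constants $C,c>0$ may change from line to line and may depend on $s$ and $\nu$. They do not depend on the region or the scale, and in \S\S\ref{sec:prelim}--\ref{sec:gamma} they are uniform for $E\in I$.

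We use two standard bounds, valid for any bounded density. The first is \cite{AM}, \cite[Chapter 8]{AW}
\begin{equation}\label{eq:weak}
\pro_{\{x,y\}}(|G_\Omega(x,y)|>t)\le C/t,\qquad\text{so}\quad\E_{\{x,y\}}|G_\Omega(x,y)|^s\le C\quad(0<s<1).
\end{equation}
It also holds at nonreal energies, where $\Omega$ may be infinite. The second is the Minami estimate \cite{Mi}, \cite[Chapter 17]{AW}: the probability that $H_\Omega$ has at least two eigenvalues in an interval $J$ is at most $C(\#\Omega\,|J|)^2$.

Part (c) of the next lemma is a decoupling inequality of the kind introduced in \cite{AM}.

\begin{Le}\label{le:local}
Let $\Omega$ be a finite subset of $\Z^d$ or $\Gamma$, and let $x,y,u,v,w\in\Omega$.
\begin{enumerate}
\item[(a)] $\pro_{\{w\}}\big(|G_\Omega(x,w)G_\Omega(w,y)|>t|G_\Omega(x,y)|\big)\le C/t$.
\item[(b)] Let $\widetilde G_\Omega$ be obtained by replacing $V_w$ with an independent copy. For $t\ge2$, conditionally on the other variables, $|G_\Omega(x,y)|\le t^4|\widetilde G_\Omega(x,y)|$ with probability at least $1-C/t$.
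\item[(c)] Let $f=G_\Omega(x,y)$, or $f=1/G_\Omega(x,y)$ if this is a.s.\ defined. For $0<s\le t<1$,
\[
(\E_{\{u,v\}}|f|^t)^{s/t}\le C_t\,\E_{\{u,v\}}|f|^s,\qquad\text{with $C_t$ independent of $s$.}
\]
\item[(d)] Let $\Pi\subset\Omega$ be a path without chords from $x$ to $y$, with $m$ vertices. If $S$ contains all sites within two steps of $\Pi$, then $\E_S|G_\Omega(x,y)|^{-1/4}\le C^m$.
\end{enumerate}
\end{Le}

\begin{proof}
The Schur complement formula gives
\begin{equation}\label{eq:rankone}
G_\Omega(x,y)=G_{\Omega\setminus\{w\}}(x,y)+\frac{\beta}{V_w-\sigma},\qquad\sigma=E+\sum_{u,v\sim w}G_{\Omega\setminus\{w\}}(u,v),
\end{equation}
with $\beta,\sigma$ real and independent of $V_w$. As a function of $V_w$, the entry $G_\Omega(x,y)$ is thus a constant multiple of $1/(V_w-\sigma)$ or of $(V_w-v_0)/(V_w-\sigma)$, with $v_0\in\R$.

(a) The derivative of $G_\Omega(x,y)$ in $V_w$ is $-G_\Omega(x,w)G_\Omega(w,y)$. Its modulus is therefore at most $|G_\Omega(x,y)|\,(|V_w-v_0|^{-1}+|V_w-\sigma|^{-1})$.

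(b) With probability at least $1-C/t$ we have $|V_w-\widetilde V_w|\le t/2$, $|\widetilde V_w-v_0|\ge1/t$ and $|V_w-\sigma|\ge1/t$. The ratio of the two entries is then at most $(1+t^2/2)^2\le t^4$.

(c) Consider first one variable, $f(v)=(a_1v+a_2)/(a_3v+a_4)$ with real coefficients. If $v$ is standard Cauchy, then $f(v)$ is Cauchy with location $\operatorname{Re}f(i)$ and scale $|\operatorname{Im}f(i)|$. So (A1) gives $\E|f(V_u)|^t\le C_t|f(i)|^t$. On the other hand, (A1) gives $\pro(|a_1V_u+a_2|<\varepsilon|a_1i+a_2|)\le C\varepsilon$, while $|a_3V_u+a_4|\le|a_3i+a_4|(1+V_u^2)^{1/2}$. Hence $|f(V_u)|\ge c|f(i)|$ with probability at least $1/2$, and the inequality follows for one variable. For two, Minkowski's inequality gives
\[
(\E_v\E_u|f|^t)^{s/t}\le C\big(\E_v(\E_u|f|^s)^{t/s}\big)^{s/t}\le C\,\E_u(\E_v|f|^t)^{s/t}\le C^2\,\E_u\E_v|f|^s .
\]

(d) If $\Pi$ is a connected component of $\Omega$, then $|G_\Omega(x,y)|^{-1}=|\det(H_\Pi-E)|\le\prod_{w\in\Pi}(2+|V_w-E|)$, and the bound holds. Starting from this case, restore the at most $2dm$ neighbors of $\Pi$ one at a time. When $w$ is restored, put $f=1/G_{\Omega\setminus\{w\}}(x,y)$. By \eqref{eq:rankone}, $1/G_\Omega(x,y)=f\cdot(V_w-\sigma)/(V_w-v_0)$, so
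\[
\E_{\{w\}}|G_\Omega(x,y)|^{-1/4}\le C|f|^{1/4}\Big(1+\sum_{u,v\sim w}|G_{\Omega\setminus\{w\}}(u,v)|^{1/4}\Big).
\]
By Cauchy--Schwarz, \eqref{eq:weak} and (c), the term with indices $u,v$ has $\E_{\{u,v\}}$-average at most $C\,\E_{\{u,v\}}|f|^{1/4}$. So each restored site costs a constant factor.
\end{proof}

The following consequence of (A2) is proved in the appendix.

\begin{Le}\label{le:apriori}
Let $0<s<1$ and $E\in I$. The limit defining $G=G_{\Z^d}$ exists in $L^s(\pro)$. If $\Omega$ is $\Z^d$, a finite subset of $\Z^d$, or a subset of $\Gamma$ (in which case $R\le W/3$), then
\[
\E|G_\Omega(x,y)-G_{\Omega\cap B_R(x)}(x,y)|^s\le Ce^{-cR},\qquad\E|G_\Omega(x,y)|^s\le Ce^{-c|x-y|}.
\]
\end{Le}

For $\Omega=\Z^d$ or $\Gamma$, set
\[
\psi_E=G_\Omega(\cdot,0)/G_\Omega(0,0),\qquad\sigma_E=V_0-1/G_\Omega(0,0).
\]
Neither depends on $V_0$. The variables $V_0-1/G_{B_k}(0,0)$ are tight, by \eqref{eq:rankone} and \eqref{eq:weak}. So, on $\Z^d$, $G(0,0)\neq0$ a.s., and these variables converge in probability to $\sigma_E$ as $k\to\infty$. The next lemma is a form of spectral averaging \cite{SW}; the bound \eqref{eq:aiz} is the one underlying \cite{Ai}.

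\begin{Le}\label{le:average}
Let $\Omega=\Z^d$ or $\Gamma$. For Borel $J\subset\IAL$ and Borel $F\ge0$,
\begin{equation}\label{eq:average}
\E\sum_{E\in J}|\varphi_E(0)|^2F\Big(E,\frac{\varphi_E}{\varphi_E(0)}\Big)=\int_J\E\big[\rho(\sigma_E)F(E,\psi_E)\big]\,dE,
\end{equation}
where the sum is over the eigenvalues of $H_\Omega$ with $\varphi_E(0)\neq0$. Moreover,
\begin{equation}\label{eq:aiz}
\E\big[\rho(\sigma_E)|\psi_E(x)|^s\big]\le C\,\E|G_\Omega(0,x)|^s .
\end{equation}
\end{Le}

\begin{proof}
Fix $(V_x)_{x\ne0}$, and regard $\psi_E,\sigma_E$ as pointwise limits from $E+i\eta$, with the integrand set to zero where these do not exist. The limits exist for a.e.\ $E$. At a simple eigenvalue with $\varphi_E(0)\ne0$ they equal $\varphi_E/\varphi_E(0)$ and $V_0$.

Let $m_v$ be the spectral measure of $\delta_0$ when $V_0=v$. A rank one perturbation preserves the absolutely continuous spectrum. So, for a.e.\ choice of the other variables, every $m_v$ is singular on $\IAL$, and is carried there by $\{E:\sigma_E=v\}$. The left side of \eqref{eq:average} is therefore the expectation of
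\[
\int dv\,\rho(v)\int_Jm_v(dE)F(E,\psi_E)=\int dv\int_Jm_v(dE)\,\rho(\sigma_E)F(E,\psi_E).
\]
Since $\int m_v\,dv$ is Lebesgue measure \cite{SW}, we obtain \eqref{eq:average}. For \eqref{eq:aiz}, use $G_\Omega(0,x)=\psi_E(x)/(V_0-\sigma_E)$ and $\E_{\{0\}}|V_0-\sigma|^{-s}\ge c(1+|\sigma|)^{-s}\ge c\rho(\sigma)$.
\end{proof}

Let $\bar\rho(E)=\E\rho(\sigma_E)$, computed on $\Z^d$. By \eqref{eq:average} with $F=1$, this is the density of states. As $\IAL\subset\Sigma$, we have $\int_J\bar\rho>0$ for every interval $J\subset\IAL$ of positive length.

\section{The proof of Theorem~\ref{th:gamma}}\label{sec:gamma}

\subsection{Slabs}
Put $k=\lfloor\log^2W\rfloor$. \emph{Layer} $j$ of $\Gamma$ is the set $\{x_1=j\}$, and a \emph{slab} is an interval $J$ of layers. Let $G_J^{i,j}$ be the block of $G_J$ between layers $i$ and $j$, viewed as an operator on $\ell^2((\Z/W\Z)^{d-1})$. Define
\[
T_J=\|G_J^{\min J,\max J}\|,\qquad Z_n=Z_n(s)=\E\,T_{[1,n]}^s .
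\]
For $i\le j<i'$ in $J$, the resolvent identity reads
\begin{equation}\label{eq:slab}
G_J^{i,i'}=-G_{J\cap(-\infty,j]}^{i,j}\,G_J^{j+1,i'}=-G_J^{i,j}\,G_{J\cap(j,\infty)}^{j+1,i'} .
\end{equation}
Lemma~\ref{le:local}(d) for a straight path, with Jensen's inequality, gives
\begin{equation}\label{eq:Zlower}
Z_n(s)\ge e^{-Csn},\qquad\text{with $C$ independent of $s$.}
\end{equation}
We first show that slabs with an eigenvalue very close to $E$ do not dominate $Z_n$.

\begin{Le}\label{le:nonres}
For $0<s<1$ there is $q$ such that $\E[T_{[1,n]}^s;\ \|G_{[1,n]}\|\le W^q]\ge Z_n/2$ for all $n\le W$.
\end{Le}

\begin{proof}
Write $D=[1,n]$ and fix $t\in(s,1)$. H\"older's inequality in $V_u,V_v$, \eqref{eq:weak} and Lemma~\ref{le:local}(c) give
\[
\E\big[|G_D(x,y)|^s;\ |G_D(u,v)|>W^{q-d}\big]\le CW^{-(q-d)(1-s/t)}\,\E|G_D(x,y)|^s .
\]
Sum over $x$ in layer $1$, $y$ in layer $n$ and $u,v\in D$. This bounds $\E[T_D^s;\|G_D\|>W^q]$ by $CW^{4d-(q-d)(1-s/t)}Z_n$. Now take $q$ large.
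\end{proof}

We shall condition on the potential in a set $D$, consisting of one slab or two nonadjacent slabs, for which $\|G_D\|\le W^q$. We call $D$ \emph{frozen} and the other sites \emph{free}. An estimate holds \emph{with overwhelming probability} (w.o.p.) if, for each $K$, its constants can be chosen so that it fails with conditional probability at most $W^{-K}$ for large $W$, uniformly in the frozen potential. Polynomially many such estimates may be imposed at once.

\begin{Le}\label{le:free}
Suppose that each frozen slab is either contained in $\Omega\subset\Gamma$ or disjoint from it. Then $\|G_\Omega\|\le W^C$ w.o.p. If $\Omega$ is a slab and $j$ is a free layer in it, then also $\|(G_\Omega^{j,j})^{-1}\|\le W^C$ w.o.p.
\end{Le}

\begin{proof}
Let $F=\Omega\setminus D$. Block inversion gives $\|G_\Omega\|\le W^q+(1+2dW^q)^2\|\car_FG_\Omega\car_F\|$, and \eqref{eq:weak} applies to each entry of the last matrix. The second claim follows from the first, (A1), and
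\[
(G_\Omega^{j,j})^{-1}=H_{[j,j]}-E-G_{\Omega\cap(-\infty,j)}^{j-1,j-1}-G_{\Omega\cap(j,\infty)}^{j+1,j+1}.\qedhere
\]
\end{proof}

Combining this with \eqref{eq:slab}, for such a slab $J$ and $i<j$ in $J$ we have w.o.p.
\begin{equation}\label{eq:peel}
\begin{aligned}
\|G_J^{i,j}\|&\ge W^{-C}\|G_{J\cap(-\infty,j)}^{i,j-1}\|&&\text{if $j$ is free},\\
\|G_J^{i,j}\|&\ge W^{-C}\|G_{J\cap(i,\infty)}^{i+1,j}\|&&\text{if $i$ is free}.
\end{aligned}
\end{equation}

\subsection{Gluing}

\begin{Le}\label{le:glue}
If $n,m\ge1$ and $N=n+m+2k\le W$, then $e^{-Ck}Z_nZ_m\le Z_N\le e^{Ck}Z_nZ_m$.
\end{Le}

\begin{proof}
Let $J=[1,N]$, $D_1=[1,n]$ and $D_2=[n+2k+1,N]$. By \eqref{eq:slab},
\[
T_J\le T_{D_1}\,\|G_J^{n+1,n+2k}\|\,T_{D_2}.
\]
Averaging first over the middle layers, with \eqref{eq:weak}, gives the upper bound.

For the lower bound, freeze $D_1\cup D_2$, with $q$ from Lemma~\ref{le:nonres}. Split $J$ into $J_1=[1,n+k]$ and $J_2=[n+k+1,N]$. Choose $x$ in layer $1$ and $z$ in layer $n+3$ to maximize $|G_{J_1}(x,z)|$. Choose $z'$ in layer $n+2k-2$ and $x'$ in layer $N$ to maximize $|G_{J_2}(z',x')|$. Ties are broken independently and uniformly at random.

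We first check that these entries survive when $J_1$ and $J_2$ are joined. By \eqref{eq:peel}, $|G_{J_1}(x,z)|\ge W^{-C}T_{D_1}$ w.o.p. The slab $[n+4,n+k]$ is free, so $T_{[n+4,n+k]}\le e^{-ck}$ w.o.p., by Lemma~\ref{le:apriori}. The second identity in \eqref{eq:slab} and the choice of $(x,z)$ then give
\[
|G_{J_1}(x,u)|\le W^de^{-ck}|G_{J_1}(x,z)|\qquad\text{for $u$ in layer $n+k$.}
\]
Now $G_J(x,z)=G_{J_1}(x,z)-\sum_uG_{J_1}(x,u)G_J(u+e_1,z)$, with $u$ in that layer, and $\|G_J\|\le W^C$ w.o.p. Since $e^{-ck}$ is smaller than any power of $W$, the sum is at most half the first term in modulus. The same argument applies to $J_2$. Thus, w.o.p.,
\begin{equation}\label{eq:survive}
|G_J(x,z)|\ge W^{-C}T_{D_1},\qquad|G_J(z',x')|\ge W^{-C}T_{D_2}.
\end{equation}

Call two sites \emph{aligned} if they differ only in the first coordinate. All sites within two steps of a straight path from layer $n+3$ to layer $n+2k-2$ are free. So, by Lemma~\ref{le:local}(d), w.o.p.\ $|G_J(u,u')|\ge e^{-Ck}$ for all aligned $u,u'$ in these two layers. By Lemma~\ref{le:local}(a), w.o.p.\ $|G_J(u,w)G_J(w,v)|\le W^C|G_J(u,v)|$ for all $u,v$ and all free $w$. Apply the latter with $w=z$ and then with $w=z'$. If $z$ and $z'$ are aligned, we get
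\[
T_J\ge|G_J(x,x')|\ge W^{-C}|G_J(x,z)G_J(z,z')G_J(z',x')|\ge e^{-Ck}T_{D_1}T_{D_2}.
\]

Finally, consider the probability measure whose density with respect to $\pro$ is proportional to $\prod_{i=1,2}T_{D_i}^s\car\{\|G_{D_i}\|\le W^q\}$. Under it the potentials in $J_1$ and $J_2$ are independent, and their laws are invariant under transverse translations. Hence $z$ and $z'$ are aligned with probability $W^{1-d}$. The law of the free variables is unchanged, so we may arrange that the estimates above fail with probability at most $W^{-d}$. By Lemma~\ref{le:nonres},
\[
Z_N\ge\tfrac14Z_nZ_m\,(W^{1-d}-W^{-d})\,e^{-Ck}.\qedhere
\]
\end{proof}

\subsection{Existence of the exponent}
Let $U_n=\sum_{x\in\Z^d:\,x_1=n+1}\E|G(0,x)|^s$. We claim that
\begin{equation}\label{eq:compare}
W^{-C}Z_n\le U_n\le W^CZ_n\qquad\text{for large $n$ and }n^2\le W\le n^4 .
\end{equation}
By \eqref{eq:slab}, $G_\Gamma^{0,n+1}=G_\Gamma^{0,0}\,G_{[1,n]}^{1,n}\,G_{[1,W]}^{n+1,n+1}$. Averaging over layer $0$ and then over layer $n+1$ gives $\E\|G_\Gamma^{0,n+1}\|^s\le W^CZ_n$. Lemma~\ref{le:nonres} and \eqref{eq:peel} give $\E\|G_\Gamma^{0,n+1}\|^s\ge W^{-C}Z_n$. By transverse translation invariance, the same bounds hold for $\sum_{x_1=n+1}\E|G_\Gamma(0,x)|^s$. By Lemma~\ref{le:apriori}, this sum differs from $U_n$ by $O(e^{-cW})$, which is negligible by \eqref{eq:Zlower}. This proves \eqref{eq:compare}.

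Put $a_n=-\log U_n$, so that $cn\le a_n\le Cn$ for large $n$. Let $n\le n'\le2n$ and $W=n^3$, and put $b_j=-\log Z_{j-2k}$. Lemma~\ref{le:glue} says that $|b_{i+j}-b_i-b_j|\le Ck$ whenever $i,j>2k$ and $i+j\le W$. Take $i=n+2k$ and $j=n'+2k$, so that $ij\le W$. Iteration gives $|b_{ij}-jb_i|\le Cjk$ and $|b_{ij}-ib_j|\le Cik$. Hence $|b_i/i-b_j/j|\le Ck/n$, and by \eqref{eq:compare},
\[
\Big|\frac{a_n}n-\frac{a_{n'}}{n'}\Big|\le C\,\frac{\log^2n}{n}.
\]
Summing over dyadic scales, we find that $a_n/n$ has a limit $\gamma(s,E)\ge c$, and that $a_n=\gamma n+O(\log^2n)$ uniformly on $I$. By symmetry, the sum in \eqref{eq:gamma} lies between $U_{n-1}$ and $2d\sum_{m\ge n-1}U_m$. This proves \eqref{eq:gamma}, and also
\begin{equation}\label{eq:Zasym}
Z_n(s)=\exp\big(-\gamma(s,E)n+O(\log^2n)\big)\qquad\text{for }n^2\le W\le n^4 .
\end{equation}

Each $Z_n$ is continuous in $E$, since \eqref{eq:weak} gives uniform integrability. So $\gamma(s,\cdot)$ is a uniform limit of continuous functions. Concavity in $s$ follows from H\"older's inequality, and $\gamma\le Cs$ from \eqref{eq:Zlower}. For $s<t$, Lemma~\ref{le:nonres} with exponent $t$ gives $Z_n(t)\le2W^{q(t-s)}Z_n(s)$, so $\gamma$ is nondecreasing in $s$. \qed

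\section{Eigenfunctions with large onset length}\label{sec:lower}

We first produce eigenfunctions on $\Gamma$ satisfying
\begin{equation}\label{eq:shape}
\psi(0)=1,\qquad\|\psi\|\le2W,\qquad|\psi|\le\tfrac12\ \text{ outside }B_k ,
\end{equation}
with a prescribed amplitude at a distant site.

\begin{Le}\label{le:resonance}
Fix $q>0$ and $E\in I$ with $\bar\rho(E)>0$. For all large $W$, and all $1\le n\le\sqrt W$, $t>0$ and $0<r\le e^{-k}$, we have on $\Gamma$
\begin{multline*}
\E\Big[\rho(\sigma_E);\ \psi_E\text{ satisfies \eqref{eq:shape} and }\max_{|z|\ge n}|\psi_E(z)|\ge r\Big]\\
\ge e^{-2k^{d+1}}\min(1,t/r)\ \pro\big(T_{[1,n]}\ge t,\ \|G_{[1,n]}\|\le W^q\big).
\end{multline*}
\end{Le}

\begin{proof}
Freeze $D=[k+2,n+k+1]$. Let $\mathcal D=\{T_D\ge t,\ \|G_D\|\le W^q\}$, which we may assume has positive probability, and $\pro_0=\pro(\cdot\,|\,\mathcal D)$. Limits below are taken along an arbitrary sequence of admissible parameters with $W\to\infty$.

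\emph{Step 1: choice of two sites.} Let $j=n+2k+3$. By \eqref{eq:peel}, $\|G_\Gamma^{0,j}\|\ge W^{-Ck}T_D$ w.o.p. Put $y=0$. By the pigeonhole principle and transverse translation invariance, there is a nonrandom $z$ in layer $j$ with
\[
\pro_0\big(|G_\Gamma(y,z)|\ge W^{-Ck}T_D\big)\ge W^{-2d}.
\]
Let $Q_y=B_k(y)$, $Q_z=B_k(z)$ and $S=Q_y\cup Q_z$. These cubes and their outer boundaries are free. Given the potential outside $S$, let $\pi$ be the conditional probability of the event just displayed, and $\pi'$ that of $|G_\Gamma(y,z)|<W^{-C'k^d}T_D$. Resample the sites of $S$ one at a time. If $C'$ is large, Lemma~\ref{le:local}(b) gives $\E_0[\pi\pi']\le W^{-2d-2}$. So the event $\mathcal A=\{\pi'\le1/W\}$ satisfies
\[
\pro_0(\mathcal A)\ge\E_0\pi-W\,\E_0[\pi\pi']\ge\tfrac12W^{-2d}.
\]
Let $\pro_*=\pro_0(\cdot\,|\,\mathcal A)$. Under $\pro_*$ the variables in $S$ are still i.i.d.\ with density $\rho$, and independent of the others. Estimates which hold w.o.p.\ have $\pro_*$-probability tending to one, and so does
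\begin{equation}\label{eq:Gyz}
|G_\Gamma(y,z)|\ge W^{-C'k^d}T_D .
\end{equation}

\emph{Step 2: reduction to the two sites.} Let $G'=G_{\Gamma\setminus\{y,z\}}$. For $w\in\{y,z\}$ put
\[
h_w=\delta_w-G'A\delta_w,\qquad\sigma_w=E+\langle A\delta_w,G'A\delta_w\rangle,\qquad\tau=\langle A\delta_y,G'A\delta_z\rangle .
\]
These do not depend on $V_y$ or $V_z$. We have $(H_\Gamma-E)h_y=(V_y-\sigma_y)\delta_y-\tau\delta_z$, and the same with $y$ and $z$ exchanged. Hence
\begin{equation}\label{eq:twosite}
\psi_E=h_y+\theta h_z,\qquad\sigma_E=\sigma_y+\theta\tau,\qquad\text{where }\theta=\frac\tau{V_z-\sigma_z}.
\end{equation}
Inverting the $2\times2$ Schur complement also gives $|G_\Gamma(y,z)|\le|\tau|\,\|G_\Gamma\|^2$.

Define $h_w^\circ$ and $\sigma_w^\circ$ like $h_w$ and $\sigma_w$, with $G_{Q_w\setminus\{w\}}$ in place of $G'$. Then
\[
h_w=h_w^\circ-G'g_w,\qquad\text{where } g_w=\car_{\Gamma\setminus Q_w}Ah_w^\circ .
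\]
By Lemma~\ref{le:apriori}, $\|h_w^\circ\|\le W$ and $\|g_w\|\le e^{-ck}$ with $\pro_*$-probability tending to one. By Lemma~\ref{le:free}, $\|G'\|\le W^C$ w.o.p. If $u$ and $v$ lie on opposite sides of $D$, we apply the resolvent identity at both faces of $D$, as in \eqref{eq:slab}. Lemma~\ref{le:free} bounds the two outer factors, so $|G'(u,v)|\le W^CT_D$ w.o.p.

Using also \eqref{eq:Gyz} and $\tau=-(Ah_y)(z)$, we find $c_1>0$ such that the following event $\mathcal G$ has $\pro_*(\mathcal G)\to1$:
\begin{gather*}
\|h_w^\circ\|\le W,\qquad\|h_w-h_w^\circ\|\le e^{-c_1k}\qquad(w=y,z),\\
\max_{Q_z}|h_y|+\max_{Q_y}|h_z|\le e^{-c_1k}T_D,\qquad e^{-k^{d+1}}T_D\le|\tau|\le e^{-c_1k}T_D .
\end{gather*}
The event $\mathcal G$ does not depend on $V_y$ or $V_z$.

\emph{Step 3: tuning $V_z$.} Let $\theta_0=\max(r,e^{-c_1k/2}T_D)$. Since $T_D\le W^q$, we have $\theta_0\le e^{-ck}$. On $\mathcal G$, if $\theta\in[\theta_0,2\theta_0]$, then $\psi_E$ satisfies \eqref{eq:shape} and $\psi_E(z)=\theta\ge r$. In the integral over $V_z$, substitute $V_z=\sigma_z+\tau/\theta$ with $\theta=\zeta\theta_0$, $1\le\zeta\le2$. The Jacobian is
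\[
\frac{|\tau|}{\zeta^2\theta_0}\ge\frac14e^{-k^{d+1}}\min(1,t/r).
\]
By \eqref{eq:twosite}, the expectation in the lemma is therefore at least
\[
\frac18\,\pro(\mathcal D)\,W^{-2d}e^{-k^{d+1}}\min(1,t/r)\int_1^2\E_*\big[\car_{\mathcal G}\,\rho(\xi_y)\rho(\xi_z)\big]\,d\zeta,
\]
where $\xi_y=\sigma_y+\theta\tau$ and $\xi_z=\sigma_z+\tau/\theta$. As $\rho$ is bounded, it remains to prove, for each fixed $\zeta$, that
\begin{equation}\label{eq:rhorho}
\E_*[\rho(\xi_y)\rho(\xi_z)]\to\bar\rho(E)^2 .
\end{equation}

\emph{Step 4: proof of \eqref{eq:rhorho}.} On $\mathcal G$ we have $\xi_w-\sigma_w^\circ\to0$. So $(\xi_y,\xi_z)$ converges in law to two independent copies of the variable $\sigma_E$ of $\Z^d$. This proves \eqref{eq:rhorho} if $\rho$ is continuous.

In general, let $w'=w+e_1$. Since $\theta=\zeta\theta_0$ depends only on the frozen potential,
\[
\frac{\partial\xi_y}{\partial V_{y'}}=-h_y(y')\big(h_y(y')+\theta h_z(y')\big),\qquad
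\frac{\partial\xi_z}{\partial V_{z'}}=-h_z(z')\big(h_z(z')+\theta^{-1}h_y(z')\big).
\]
On $\mathcal G$ these equal $-h_w^\circ(w')^2+o(1)$. The variables $1/h_w^\circ(w')=G_{Q_w}(w,w)/G_{Q_w}(w',w)$ are tight, by \eqref{eq:weak} and Lemma~\ref{le:local}(d). By \eqref{eq:rankone}, $\xi_w$ is a fractional linear function of $V_{w'}$, so it is constant or injective. Thus, for Borel $X\subset\R$ and $\varepsilon>0$,
\[
\pro_*(\xi_w\in X)\le\|\rho\|_\infty|X|/\varepsilon+\pro_*\big(|\partial\xi_w/\partial V_{w'}|<\varepsilon\big).
\]
It follows that $\limsup\pro_*(\xi_w\in X)$ tends to zero with $|X|$. For open $X$, the limit law obeys the same bound. By Lusin's theorem, $\rho$ agrees outside an open set of arbitrarily small measure with a continuous function bounded by $\|\rho\|_\infty$. This gives \eqref{eq:rhorho}.
\end{proof}

To return to $\Z^d$ we show that approximate eigenfunctions are close to true ones. The argument is of the type used in \cite{GK,KS}.

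\begin{Le}\label{le:quasi}
Let $b>0$. There is $c>0$ such that, for large $R$, the following holds with probability at least $1-e^{-cR}$. If $E'\in I$, and $f$ is a real unit vector supported in $B_R$ with $\|(H-E')f\|\le e^{-bR}$, then $H$ has an eigenvalue $E$ with $|E-E'|+\min_\pm\|f\pm\varphi_E\|\le e^{-cR}$.
\end{Le}

\begin{proof}
For each $y$, let $R_y=\max(|y|,R)$ and apply (A2) with $S=\{y\}$ and $\varepsilon=e^{-\mu R_y/2}$. Outside an event of probability $e^{-cR}$, every eigenfunction with $E\in\IAL$ satisfies $\|e^{\mu|\cdot-y|}\varphi_E\|\le Ce^{\mu R_y/4}$, where $y=x_E$. Then $|\varphi_E(y)|^2\ge cR_y^{-d}$, so by Bessel's inequality at most $CR_y^d$ of them have $x_E=y$.

If $|x_E|>2R$, then $|\langle\varphi_E,f\rangle|\le Ce^{-\mu|x_E|/4}$. The projection of $f$ on the span of these eigenfunctions thus has norm at most $e^{-cR}$. Let $\delta=\exp(-\frac12\min(b,\mu/2)R)$. The spectral projection of $f$ outside $[E'-\delta,E'+\delta]$ has norm at most $\delta$.

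It remains to see that this interval contains at most one $E$ with $|x_E|\le2R$. Such an eigenfunction has norm at most $Ce^{-\mu R/2}$ outside $B_{3R}$. The restrictions of two of them would span a plane on which $\|(H_{B_{3R}}-E')g\|\le2\delta\|g\|$. So $H_{B_{3R}}$ would have two eigenvalues within $2\delta$ of $E'$. Apply the Minami estimate to $O(1/\delta)$ intervals of length $8\delta$. The probability that this happens for some $E'\in I$ is at most $CR^{2d}\delta$.
\end{proof}

\begin{Pro}\label{pro:lower}
Let $\nu>0$, $E_0\in I$ and $\varepsilon>0$. For large $\ell$ there is an event $\mathcal Q_\ell$, depending only on the potential in $B_{\ell^3}$, with
\[
\pro(\mathcal Q_\ell)\ge e^{-(\kappa_\nu(E_0)+\varepsilon)\ell}
\]
and the following property. On $\mathcal Q_\ell$, apart from an event of probability at most $e^{-c\ell^3}$, $H$ has an eigenvalue $E\in I$ with $x_E\in B_\ell$ and $\ell_\nu(\varphi_E)>\ell$.
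\end{Pro}

\begin{proof}
Take $W=\ell^3$ and $R=\lfloor W/3\rfloor$. Let $\Psi_\ell$ be the set of real functions on $\Gamma$ satisfying \eqref{eq:shape} and
\begin{gather}
|\psi(z)|\ge e^k\max\big(e^{-\ell^2},\,e^{-\nu(|z|-k-\ell)}\big)\quad\text{for some }z,\label{eq:far}\\
|\psi(u)|\le e^{-bW}\quad\text{for all }|u|\ge R.\label{eq:tail}
\end{gather}
By \eqref{eq:aiz} and Lemma~\ref{le:apriori}, we can fix $b>0$ so that $\E[\rho(\sigma_E);\psi_E\text{ violates \eqref{eq:tail}}]\le e^{-cW}$. Put $f_\ell(E)=\E[\rho(\sigma_E);\psi_E\in\Psi_\ell]$. We claim that, for $E\in I$ with $\bar\rho(E)>0$,
\begin{equation}\label{eq:pointwise}
\chi:=\limsup_{\ell\to\infty}\big(-\ell^{-1}\log f_\ell(E)\big)\le\kappa_\nu(E).
\end{equation}

Write $\gamma(s)=\gamma(s,E)$. Let $s$ be a point of differentiability and $\alpha=\gamma'(s)$, so that $0\le\alpha\le\gamma(s)/s$. Let $0<\beta<\nu$ and $\delta>0$, and set
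\[
n=\Big\lceil\frac{(1+\delta)\ell}{1-\beta/\nu}\Big\rceil,\qquad t=e^{-(\alpha+\delta)n},\qquad r=e^{-\beta n},\qquad T=T_{[1,n]}.
\]
For small fixed $h>0$, \eqref{eq:Zasym} gives
\[
\E\big[T^s;\ |n^{-1}\log T+\alpha|>\delta\big]\le e^{h(\alpha-\delta)n}Z_n(s+h)+e^{-h(\alpha+\delta)n}Z_n(s-h)=o(Z_n(s)).
\]
Together with Lemma~\ref{le:nonres}, this yields
\[
\pro\big(T\ge t,\ \|G_{[1,n]}\|\le W^q\big)\ge\tfrac14Z_n(s)\,e^{s(\alpha-\delta)n}.
\]
If $|z|\ge n$ and $|\psi(z)|\ge r$, then \eqref{eq:far} holds for large $\ell$, because $\nu(n-\ell)-\beta n\ge\delta\nu\ell$. Apply Lemma~\ref{le:resonance} and let $\delta\downarrow0$ to get
\[
\chi\le\frac{\gamma(s)-s\alpha+(\alpha-\beta)_+}{1-\beta/\nu}.
\]
Letting $\beta\downarrow0$ gives $\chi\le\gamma(s)+(1-s)\alpha\le\gamma(s)/s$. If $\gamma(s)<s\nu$, then $\alpha<\nu$, and letting $\beta\downarrow\alpha$ gives $\chi\le s\nu$. Points of differentiability are dense, so \eqref{eq:pointwise} follows from \eqref{eq:kappa}.

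By upper semicontinuity, there is a compact interval $J$ of positive length, in the interior of $I$, on which $\kappa_\nu<\kappa_\nu(E_0)+\varepsilon$. Since $\int_J\bar\rho>0$, \eqref{eq:pointwise} and Fatou's lemma give $\int_Jf_\ell\ge e^{-(\kappa_\nu(E_0)+\varepsilon)\ell}$ for large $\ell$. Now use \eqref{eq:average} and $\sum_E|\varphi_E(0)|^2\le1$. With at least this probability, $H_\Gamma$ has an eigenfunction in $\Psi_\ell$ with eigenvalue in $J$.

Identify $B_R\subset\Gamma$ with $B_R\subset\Z^d$. Let $\mathcal Q_\ell$ be the event that $\|(H-E')f\|\le e^{-bW/2}$ for some $E'\in J$ and some $f\in\Psi_\ell$ supported in $B_R$. This is a closed condition on the potential in $B_R$. By \eqref{eq:tail}, the truncation of the eigenfunction just found is such an $f$. So $\mathcal Q_\ell$ has the required probability.

On $\mathcal Q_\ell$, apart from an event of probability $e^{-cW}$, Lemma~\ref{le:quasi} gives $E\in I$ with $\pm\varphi_E$ within $e^{-cW}$ of $f/\|f\|$. By \eqref{eq:shape}, $x_E\in B_k$. By \eqref{eq:far},
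\[
|\varphi_E(z)|\ge|f(z)|/(4W)>2e^{-\nu(|z-x_E|-\ell)},
\]
so $\ell_\nu(\varphi_E)>\ell$.
\end{proof}

\section{The proofs of Theorem~\ref{th:main} and Theorem~\ref{th:finite}}\label{sec:main}

Let $J\subset\IAL$ be a compact interval and $g<\min_J\gamma(s,\cdot)$. Lemma~\ref{le:average} and Theorem~\ref{th:gamma} give
\begin{equation}\label{eq:correlator}
\E\sum_{E\in J}|\varphi_E(x)|^{2-s}|\varphi_E(x+u)|^s\le Ce^{-g|u|}.
\end{equation}
Multiply by $e^{g'|u|}$ with $g'<g$ and sum over $u$. Letting $x$ range over $\Z^d$ and $s,g',J$ over rational values, we find that a.s.
\begin{equation}\label{eq:decayupper}
\limsup_{|x|\to\infty}|x|^{-1}\log|\varphi_E(x)|\le-\lambda(E)\qquad\text{for all eigenvalues }E\in\IAL .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{pro:lower} gives $(2\ell+1)^dN_\nu(I,\ell)\ge\pro(\mathcal Q_\ell)-e^{-c\ell^3}$. Hence
\begin{equation}\label{eq:liminf}
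\liminf_{\ell\to\infty}\ell^{-1}\log N_\nu(I,\ell)\ge-\inf_I\kappa_\nu\qquad\text{for every }\nu>0 .
\end{equation}
Since $N_\nu\le1$, this settles the case $\nu>\nu_c$.

Let $\nu<\nu_c$. Then $\kappa_\nu$ is continuous and positive on $I$, so $\kappa>0$. Fix $0<g<\kappa$. By \eqref{eq:kappasup} and compactness, there are finitely many compact intervals $J_i\subset\IAL$ whose interiors cover $I$, and exponents $s_i$, with $\gamma(s_i,\cdot)>\max(g,s_i\nu)$ on $J_i$. For $\ell\ge1$ put
\[
Y_x(\ell)=\sum_i\sum_{E\in J_i}\sum_{|u|\ge\ell}|u|^{2d}e^{s_i\nu(|u|-\ell)}|\varphi_E(x)|^{2-s_i}|\varphi_E(x+u)|^{s_i}.
\]
By \eqref{eq:correlator}, $\E Y_x(\ell)\le Ce^{-g\ell}$.

Suppose $E\in I$, $x_E=x$ and $j=\ell_\nu(\varphi_E)\ge\ell$. By \eqref{eq:decayupper}, $j$ is finite. The inequality in \eqref{eq:onset} holds at $j$, so half the mass of $\varphi_E$ lies in $B_{j+C}(x)$. It fails at $j-1$, so $\sum_{|u|\ge j}e^{2\nu(|u|-j+1)}|\varphi_E(x+u)|^2>3$. As $\sum_{u\neq0}|u|^{-2d}<\infty$, we get
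\begin{equation}\label{eq:witness}
|\varphi_E(x)|^2\ge cj^{-d},\qquad|\varphi_E(x+u)|\ge c|u|^{-d}e^{-\nu(|u|-j)}\quad\text{for some }|u|\ge j .
\end{equation}
So each such $E$ contributes at least a constant to $Y_x(\ell)$, and
\begin{equation}\label{eq:upper}
N_\nu(I,\ell)\le Ce^{-g\ell}.
\end{equation}
Since $g<\kappa$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By (A2), all $\ell_\mu(\varphi_E)$ are a.s.\ finite. If $x_E=0$ and $\ell_\mu(\varphi_E)=j\ge1$, then $\|e^{\mu|\cdot|}\varphi_E\|^2>3e^{2\mu(j-1)}$. By (A2) with $S=\{0\}$, such an eigenfunction exists with probability at most $Ce^{-2\mu j}$. As in \eqref{eq:witness}, it has $|\varphi_E(0)|^2\ge cj^{-d}$, so there are at most $Cj^d$ of them. Thus $N_\mu(I,\ell)\le C\ell^de^{-2\mu\ell}$. Comparison with \eqref{eq:liminf} gives $2\mu\le\kappa_\mu(E)\le\gamma(1,E)$ for all $E\in I$.
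\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
(1) Choose $g<\kappa$ and $\beta$ with $(d+p)/g<\beta<d/C_*$; then $g>C_*$. Fix $\nu'\in(\nu,\nu_c)$. Apply \eqref{eq:upper} to $\nu$ and to $\nu'$. For $K$ large, with probability $1-o(L^{-p})$, all $E\in I$ with $x_E\in\Lambda_L$ satisfy
\begin{equation}\label{eq:allshort}
\ell_\nu(\varphi_E)<\beta\log L,\qquad\ell_{\nu'}(\varphi_E)\le K\log L .
\end{equation}
Assume this. Only $\ell<\beta\log L$ then needs to be considered. Since $\nu'>\nu$, the point $u$ in \eqref{eq:witness} has $|u|\le C\log L$, and both values of $\varphi_E$ there are at least $L^{-C}$ in modulus. Also, at most $C\log^dL$ of these eigenfunctions have $x_E$ equal to a given point.

Let $R=\lfloor\log^2L\rfloor$. For $x\in\Lambda_L$, let $H^x$ have the potential $V$ in $B_R(x)$ and an independent copy of it elsewhere, with independent copies for different $x$. Let $Y'_x(\ell)$ be $Y_x(\ell)$ computed for $H^x$. If $x_E=x$, then by \eqref{eq:allshort} the normalized restriction $f$ of $\varphi_E$ to $B_R(x)$ satisfies $\|(H^x-E)f\|\le e^{-\nu R/2}$.

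Apply Lemma~\ref{le:quasi} to each $H^x$. Outside an event of probability $L^de^{-cR}$, each such pair $(E,\varphi_E)$ is within $e^{-cR}$ of an eigenpair of $H^x$. Distinct $E$ give distinct eigenpairs, by orthogonality. The new eigenvalue lies in some $J_i$, and the new eigenfunction satisfies \eqref{eq:witness} with $c/2$ in place of $c$. Hence, for all $\ell\ge1$,
\[
\Nc_L(\ell)\le\sum_{x\in\Lambda_L}X_x,\qquad X_x=\min\big(CY'_x(\ell),R^d\big).
\]

The $X_x$ are independent within each coset of $(2R+1)\Z^d$. Let $t=R^{-d}(2R+1)^{-d}$. As in \cite[Appendix B]{KS}, use H\"older's inequality over the cosets. With $e^v\le1+2v$ on $[0,1]$, this gives $\E\exp(t\sum X_x)\le\exp(2t\sum\E X_x)$. By Markov's inequality and a union bound, outside an event of probability $e^{-c\log^2L}$,
\[
\Nc_L(\ell)\le CL^de^{-g\ell}+(\log L)^{4d+2}\qquad\text{for }1\le\ell<\beta\log L .
\]
Since $g>C_*$ and $C_*\beta<d$, the right side is at most $L^de^{-C_*\ell}$ when $\ell\ge\ell_0$ and $L$ is large.

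(2) Let $\ell$ be of order $\log L$. Then $\Lambda_L$ contains $cL^d\ell^{-3d}$ disjoint cubes of radius $\ell^3$, and the corresponding translates of $\mathcal Q_\ell$ are independent. By Proposition~\ref{pro:lower},
\begin{equation}\label{eq:exists}
\pro(\Nc_L(\ell)\ge1)\ge1-\exp\big(-cL^d\ell^{-3d}e^{-(\kappa+\varepsilon)\ell}\big)-L^de^{-c\ell^3}.
\end{equation}
Take $\ell=\lfloor(d/C_*)\log L\rfloor+1$, so that $L^de^{-C_*\ell}<1$. For small $\varepsilon$ we have $d-(\kappa+\varepsilon)d/C_*>-p$. So the right side of \eqref{eq:exists} exceeds $L^{-p}$ for large $L$.

(3) For $\ell=\lceil\beta\log L\rceil$ with $0<\beta<d/\kappa$, \eqref{eq:exists} shows that $\pro(\Nc_L(\ell)=0)$ is summable in $L$. For $\beta>d/\kappa$, \eqref{eq:upper} shows that $\pro(\Nc_L(\ell)\ge1)$ is summable along $L=2^j$. The claim follows from the Borel--Cantelli lemma, since the maximum increases with $L$.
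\end{proof}

\section{The proof of Theorem~\ref{th:decay}}\label{sec:decay}

One inequality is \eqref{eq:decayupper}. Suppose that the other fails with positive probability. By translation invariance, there are then $a,C_0$ such that, with positive probability, some eigenfunction has $\lambda(E)<a$ and $|\varphi_E(x)|\le C_0|\varphi_E(0)|e^{-a|x|}$ for all $x$. By \eqref{eq:average}, there are a fixed $E\in\IAL$ with $\lambda(E)<a$ and a constant $C_1$ such that
\begin{equation}\label{eq:fast}
\pro\big(|G(0,x;E)|\le C_1e^{-a|x|}\text{ for all }x\big)>0 .
\end{equation}
We show that \eqref{eq:fast} implies $\lambda(E)\ge a$, a contradiction. We use a finite volume inequality in the manner of \cite{ASFH}, with an exponent $s$ inversely proportional to the scale.

Fix $\varepsilon>0$ small and $K$ large. Let $n\to\infty$, with $m=\lfloor\varepsilon n\rfloor$ and $s=K/n$. In this section $C$ does not depend on $\varepsilon$, $K$ or $n$. Note that $n^{Cs}\to1$.

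\emph{Step 1: one cube.} Let $B=B_n$ and $X=\max\{|G_B(u,v)|:\ |u|\le m,\ |v|=n\}$. The following statements hold with probability tending to one. By \eqref{eq:fast} and ergodicity, some $y\in B_m$ has $|G(y,x)|\le C_1e^{-a|x-y|}$ for all $x$. The identity
\[
G_B(y,v)=G(y,v)+\sum_{w\in B,\ w'\notin B,\ w\sim w'}G(y,w')G_B(w,v)
\]
and \eqref{eq:weak} then give $|G_B(y,v)|\le n^Ce^{-a(n-m)}$ for $|v|=n$. By Lemma~\ref{le:local}(d) and (a),
\[
|G_B(u',u)|\ge e^{-Cm},\qquad|G_B(u',u)G_B(u,v)|\le n^C|G_B(u',v)|
\]
for all $u,u'\in B_m$ and $v\in B$. Taking $u'=y$ gives $X\le e^{-(a-C\varepsilon)n}$.

Moreover, $\E X^{2s}\le(\E X^{1/2})^{4s}\le n^{Cs}$ is bounded. So, for large $n$,
\begin{equation}\label{eq:onecube}
\E X^s\le2e^{-(a-C\varepsilon)K}.
\end{equation}

\emph{Step 2: iteration.} Let $\Omega$ be a large cube, fix $x\in\Omega$, and put
\[
\Phi(y)=\E\max_{u\in B_m(y)}|G_\Omega(u,x)|^s .
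\]
Suppose $|x-y|\ge n+2$ and $B_{2n}(y)\subset\Omega$. Let $S_j=\{v:|v-y|=j\}$ and $O=\Omega\setminus B_{n+1}(y)$. For $u\in B_m(y)$, two applications of the resolvent identity give
\[
G_\Omega(u,x)=\sum G_{B_n(y)}(u,v)\,G_\Omega(v',w')\,G_O(w,x),
\]
where $v\in S_n$, $v',w'\in S_{n+1}$, $w\in S_{n+2}$, $v\sim v'$ and $w'\sim w$. The outer factors are independent of each other and of the potential on $S_{n+1}$. Average over that potential first, using \eqref{eq:weak} with exponent $1/2$ and Jensen's inequality. We get
\begin{equation}\label{eq:Phi}
\Phi(y)\le n^{Cs}\,\E X^s\ \E\max_{w\in S_{n+2}}|G_O(w,x)|^s .
\end{equation}

Let $F=\max_{v\in S_{n+1}\cup S_{n+2}}|G_\Omega(v,x)|$ and $Y=\max(1,\max_{w,w_1\in S_{n+2}}|G_O(w,w_1)|)$. The resolvent identity gives $|G_O(w,x)|\le n^CYF$ on $S_{n+2}$. Cauchy--Schwarz in $V_w,V_{w_1}$, Lemma~\ref{le:local}(c) with $t=1/2$, and \eqref{eq:weak} give
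\[
\E\big[|G_\Omega(v,x)|^s|G_O(w,w_1)|^s;\ |G_O(w,w_1)|>e^{\sqrt n}\big]\le Ce^{-\sqrt n/4}\,\E|G_\Omega(v,x)|^s .
\]
Summing over $v,w,w_1$, we obtain for large $n$
\[
\E[Y^sF^s]\le\big(e^{s\sqrt n}+n^Ce^{-\sqrt n/4}\big)\E F^s\le2\,\E F^s .
\]
The set $S_{n+1}\cup S_{n+2}$ is covered by $C\varepsilon^{-d}$ cubes $B_m(y')$ with $|y'-y|\le n+2$. So \eqref{eq:onecube} and \eqref{eq:Phi} yield
\[
\Phi(y)\le\vartheta\max_{|y'-y|\le n+2}\Phi(y'),\qquad\vartheta=C\varepsilon^{-d}e^{-(a-C\varepsilon)K}.
\]

By Lemma~\ref{le:apriori}, this inequality persists for $\Omega=\Z^d$. By \eqref{eq:weak}, $\Phi$ is bounded uniformly in $x$ and $y$. Iterating $\lfloor|x|/(n+2)\rfloor$ times from $y=0$, we find $\gamma(s,E)\ge-\log\vartheta/(n+2)$. Hence
\[
\lambda(E)\ge\frac{\gamma(s,E)}s\ge\frac n{n+2}\Big(a-C\varepsilon-\frac{\log(C\varepsilon^{-d})}K\Big).
\]
Letting $n\to\infty$, then $K\to\infty$, then $\varepsilon\to0$ gives $\lambda(E)\ge a$. \qed

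\appendix
\section{Green function decay from the SULE bound}

\begin{proof}[Proof of Lemma~\ref{le:apriori}]
We first show that, for finite $\Omega\subset\Z^d$ and $n=|x-y|\ge1$,
\begin{equation}\label{eq:volume}
\E|G_\Omega(x,y)|^{1/2}\le C(\#\Omega)^3e^{-cn}.
\end{equation}
With $X=H_\Omega-E$, write
\[
X^{-1}=X\sum_{j=1}^m(1+X^2)^{-j}+X^{-1}(1+X^2)^{-m}.
\]
Choose $b>0$ with $2d(e^b-1)\le1/2$, and take $m=\lfloor bn/4\rfloor$. Conjugation by $e^{b|\cdot-y|}$ changes $X$ by at most $1/2$ in norm, so the conjugates of $(X\pm i)^{-1}$ have norm at most $2$. The $(x,y)$ entry of the first term is therefore at most $4^me^{-bn}\le e^{-bn/2}$ in modulus.

In the second term, the spectrum outside $\IAL$ contributes at most $Ce^{-cm}$, since it lies at a positive distance from $I$. Let $\varepsilon=e^{-\mu n/4}$, and use \eqref{eq:weak} and (A2) with $S=\Omega$. With probability at least $1-C\varepsilon$, we have $\|X^{-1}\|\le(\#\Omega)^3/\varepsilon$, and every normalized eigenfunction with eigenvalue in $\IAL$ satisfies $|\varphi(x)\varphi(y)|\le C\,\#\Omega\,\varepsilon^{-1}e^{-\mu n}$. The spectrum in $\IAL$ then contributes at most $C(\#\Omega)^5e^{-\mu n/2}$. On the exceptional event, use H\"older's inequality and \eqref{eq:weak}. This proves \eqref{eq:volume}.

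Now let $\Omega$ be finite, as in the lemma, and $B=\Omega\cap B_R(x)$. Then
\[
G_\Omega(x,y)-G_B(x,y)=-\sum_{u\in B,\ v\in\Omega\setminus B,\ u\sim v}G_B(x,u)G_\Omega(v,y),
\]
and $|u-x|=R$ in each term. Cauchy--Schwarz, \eqref{eq:volume} and \eqref{eq:weak} give the first bound of the lemma for $s=1/4$. H\"older's inequality and \eqref{eq:weak} extend it to all $s<1$.

For $\Omega=\Z^d$, use the same identity at energy $E+i\eta$. As $\eta\downarrow0$, the entries of $G_B$ converge in every $L^s$, $s<1$, by \eqref{eq:weak}. So the first bound holds for the upper limit as $\eta\downarrow0$. Since $R$ is arbitrary, $(H-E-i\eta)^{-1}(x,y)$ is Cauchy in $L^s$, and its limit obeys the first bound. In all cases, the second bound follows from the first with $R=\lfloor|x-y|/6\rfloor$, or from \eqref{eq:weak} if $x=y$.
\end{proof}

\end{document}
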